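# A short proof of the normal form for quaternionic Kähler metrics with $n+1$ commuting Killing fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ionaş expressed a $4n$-dimensional quaternionic Kähler metric with $n+1$ commuting Killing fields through a reduced Higgs field and a reduced Bogomol'nyi equation. He also derived the Higgs field from one function satisfying linear second-order equations. We give a short proof of this theorem and its converse, for all $n$ and all signatures, using only the structure equations of quaternionic Kähler geometry. We also determine exactly where the normal form holds and exactly which potentials occur.

## 1. Previous results and what is new

Calderbank and Pedersen [CP] classified self-dual Einstein metrics of nonzero scalar curvature with two commuting Killing fields. De Wit and Saueressig rederived this result [dWS1] and treated dimension eight [dWS2]. Ionaş [I1] obtained the theorem in every dimension $4n$.

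The proof in [I1] applies the generalized Gibbons–Hawking classification [HKLR, PP] to the Swann bundle [Sw]. It rewrites the monopole equations in base and fibre coordinates, by what it calls an "extremely long and laborious calculation". It then matches two expressions for the hyperkähler metric.

The simplest earlier proof I know is Ionaş's second one [I2]. It starts from the same classification, characterizes the Gibbons–Hawking spaces that are hyperkähler cones, and matches their description with Swann's.

**What is new** is a proof with no characterization of cones, no transformation of the monopole equations to fibre coordinates, and no matching.

- The normal form comes from expanding a linear form and a Hermitian form in the basis of Killing fields and restricting to a section. The field equations follow from $d^2=0$ in a few lines, so the Gibbons–Hawking classification is not assumed.
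- The converse is proved on the $4n$-manifold itself, by contracting one quaternionic equation, (14), with the position vector.
- The potential and the coordinate equations of [I1] come from Euler's identity.

Section 5 adds two facts that I have not seen stated. A nondegeneracy assumption implicit in [I1] cannot be dropped. For $n\ge3$, the second-order equations on the potential do not guarantee that the Bogomol'nyi equation is solvable.

I borrow three ideas and reprove what I need of them: the Swann bundle with its Liouville form [Sw], a quaternionic way of writing the Gibbons–Hawking coframe [I2], and the homogeneous form of the relation between Higgs field and potential [dWS1, §2.3]. The Legendre-transform examples in [I1] are applications of the theorem and are not discussed here.

## 2. Statement

Everything is smooth and local. Identify $\mathbb R^3$ with $\operatorname{Im}\mathbb H$, with basis $(\mathbf i_1,\mathbf i_2,\mathbf i_3)=(i,j,k)$, so that $vw=-v\cdot w+v\times w$. Capital indices run over $0,\dots,n$ and are summed when repeated. The symbol $\sum_{\rm cyc}$ sums over the cyclic permutations $(a,b,c)$ of $(1,2,3)$. For $\mathbb H$-valued 1-forms,
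$$(\alpha\wedge\beta)(Y,Z)=\alpha(Y)\beta(Z)-\alpha(Z)\beta(Y).$$

### Structure equations

Quaternionic Kähler metrics may be indefinite, and have scalar curvature $16n(n+2)s\neq0$. For $n=1$ the term means self-dual Einstein. We import the following standard characterization, which involves no symmetry (see [Be, Chs. 13–14], [Sw], [ABM]).

> A metric $g$ on $M^{4n}$ is quaternionic Kähler if and only if locally there are a coframe $(e_1,\dots,e_n):TM\to\mathbb H^n$, signs $\epsilon_\alpha$, and an imaginary 1-form $\omega$ such that
> $$sg=\sum_\alpha\epsilon_\alpha|e_\alpha|^2,\qquad R:=d\omega+\omega\wedge\omega=\sum_\alpha\epsilon_\alpha\, e_\alpha\wedge\bar e_\alpha. \tag{1}$$

The components of $R$ then frame the parallel bundle $Q$ of Kähler forms. The form $\omega$ is the $Sp(1)$ connection, that is, the Levi-Civita connection of $Q$ in this frame. Any unit-quaternion function $u$ rotates the frame, by $e_\alpha\mapsto ue_\alpha$ and $\omega\mapsto u\omega\bar u-du\,\bar u$. Killing fields preserve $Q$: it is $\Lambda^2_\pm$ if $n=1$, and a simple ideal of the holonomy algebra if $n\geq2$.

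Let $X^0,\dots,X^n$ be commuting, pointwise independent Killing fields, for instance the generators of a free isometric $T^{n+1}$-action. Transporting a frame of $Q$ from a transversal makes the frame, and hence $\omega$, invariant. Put
$$\mu^I=\omega(X^I),\qquad N^{IJ}=s\,g(X^I,X^J)+\mu^I\cdot\mu^J .$$
The $\mu^I$ are the moment maps of [GL]. A change of invariant frame rotates them simultaneously, so $N$ is well defined.

Call a point **regular** if $\det N\ne0$ there. If $sg$ is positive definite, every point is regular. In general, regularity is the assumption made in [I1] when the Gibbons–Hawking form is written with an invertible Higgs matrix. Part (b) below shows that it is necessary.

### The slice

Write $x=(x^0,\dots,x^n)\in(\operatorname{Im}\mathbb H)^{n+1}$ and
$$\partial_{Ia}=\partial/\partial x^I_a,\qquad \nabla_I=\sum_a\mathbf i_a\partial_{Ia},\qquad \Delta_{IJ}=\nabla_I\cdot\nabla_J .$$
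Let
$$S=\{x:\ x^0=k,\ x^1_1=0,\ x^1_2>0\},\qquad\dim S=3n-1 .$$
On $S$, the components $(x^I_1,x^I_2,x^I_3)$ are the $(\chi^I,\rho^I,\eta^I)$ of [I1]. By Gram–Schmidt, the map $(u,x)\mapsto ux\bar u$ from $\mathbb H^\times\times S$ to $\{x^0\times x^1\neq0\}$ is a double covering.

A real function $f$ **of weight $w$** on an open set $D\subset S$ is extended off $S$ by $f(ux\bar u)=|u|^{2w}f(x)$. Derivatives always refer to this extension. Homogeneity and rotation invariance are the real and imaginary parts of Euler's identity
$$(\nabla_Kf)\,x^K=-wf. \tag{2}$$
On $S$, this expresses the four transverse derivatives through tangential ones:
$$x^1_2\,\partial_{11}f=\sum_{I\ge2}(x^I_1\partial_{I2}-x^I_2\partial_{I1})f,\qquad \nabla_0f=\Big(wf+\sum_{I\ge1}(\nabla_If)x^I\Big)k. \tag{3}$$

### The theorem

The data are a real symmetric matrix $U_{IJ}$ of weight $-1$ and real 1-forms $C_K$ on $D$. The reduced Higgs and Bogomol'nyi equations are
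$$\nabla_IU_{JK}=\nabla_JU_{IK}, \tag{H}$$
$$dC_K=F_K|_D,\qquad F_K:=-\sum_{\rm cyc}\partial_{Ka}U_{IJ}\,dx^I_b\wedge dx^J_c. \tag{B}$$
On $\mathbb R^{n+1}\times D$, with coordinates $(\psi,x)$, put
$$V=2U_{IJ}\,x^I\cdot x^J,\qquad\theta_K=d\psi_K+C_K .$$
Where $V\det U\neq0$, let $U^{IJ}$ be the inverse matrix, and consider
$$\omega=\frac1V\big(\theta_I\,x^I-U_{IJ}\,x^I\times dx^J\big), \tag{4}$$
$$sg=\frac1{2V}\big(U_{IJ}\,dx^I\cdot dx^J+U^{IJ}\theta_I\theta_J\big)-|\omega|^2-\Big(\frac{dV}{2V}\Big)^2. \tag{5}$$

**Theorem (Ionaş).**

**(a)** *Let $g$ be quaternionic Kähler, with Killing fields $X^0,\dots,X^n$ as above. Near every regular point, after renumbering the fields, there are coordinates $(\psi,x)$ with $X^I=\partial/\partial\psi_I$ in which the $Sp(1)$ connection and metric are (4) and (5). The data satisfy (H) and (B).*

**(b)** *Conversely, if (H) and (B) hold and $V\det U\ne0$, then (5) is quaternionic Kähler with $Sp(1)$ connection (4). The fields $\partial/\partial\psi_I$ are Killing and every point is regular.*

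**(c)** *The map $U\mapsto V$ is a bijection from the solutions of (H) onto the functions of weight $1$ satisfying*
$$\partial_{Ia}\partial_{Jb}V=\partial_{Ja}\partial_{Ib}V. \tag{P}$$
*Moreover,*
$$\nabla_KV=2U_{KJ}\,x^J,\qquad U_{IJ}=\tfrac14\Delta_{IJ}V. \tag{6}$$

Section 4 proves that (H), (B) and (P) are equivalent to the longer coordinate systems in [I1].

## 3. Proof

### The potential: part (c)

For imaginary $v$ we have $\sum_a\mathbf i_av\,\mathbf i_a=v$. Applying $\nabla_L$ to (2) therefore gives
$$(\nabla_L\nabla_Kf)\,x^K=-(w+1)\nabla_Lf. \tag{7}$$

Suppose (H) holds, so that $\nabla_KU_{IJ}$ is totally symmetric. Using (2) with $w=-1$ in each line,
$$\nabla_KV=4U_{KJ}x^J-2(\nabla_IU_{KJ})x^Ix^J=2U_{KJ}x^J,$$
$$\nabla_L\nabla_KV=2(\nabla_JU_{KL})x^J-6U_{KL}=-4U_{KL}.$$
Since $\nabla_L\nabla_K=-\Delta_{LK}+\nabla_L\times\nabla_K$, this proves (6) and (P).

Conversely, let $V$ have weight $1$ and satisfy (P). Put $U_{IJ}=\frac14\Delta_{IJ}V$. Then
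$$4\partial_{Ia}U_{JK}=\sum_b\partial_{Kb}\partial_{Ia}\partial_{Jb}V$$
is symmetric in $I,J$, which is (H). Equation (7) gives $\nabla_LV=2U_{LK}x^K$, and (2) then gives $V=2U_{LK}\,x^L\cdot x^K$. ∎

### Three expansions

Let $\omega$ be any imaginary 1-form, with curvature $R$, and let $q$ be any $\mathbb H$-valued function. Put $E_0=q\omega-dq$ and $\Lambda=E_0\bar q$. Then
$$d\Lambda=qR\bar q+E_0\wedge\bar E_0, \tag{8}$$
because both sides equal $q\,d\omega\,\bar q+dq\wedge\omega\bar q-q\omega\wedge d\bar q+dq\wedge d\bar q$.

For real symmetric $\sigma_{IJ}$,
$$\tfrac12\sigma_{IJ}\,dx^I\wedge dx^J=\sum_{\rm cyc}\mathbf i_a\,\sigma_{IJ}\,dx^I_b\wedge dx^J_c. \tag{9}$$

Finally, if $h_I=\theta_I+U_{IJ}dx^J$ with $\theta_I$ real, then
$$\begin{aligned}U^{IJ}h_I\bar h_J&=U^{IJ}\theta_I\theta_J+U_{IJ}\,dx^I\cdot dx^J,\\ \tfrac12U^{IJ}h_I\wedge\bar h_J&=dx^K\wedge\theta_K-\tfrac12U_{IJ}\,dx^I\wedge dx^J.\end{aligned} \tag{10}$$

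### The normal form: part (a)

**Step 1. The Killing fields form a quaternionic basis.** Work on $M\times\mathbb H^\times$, with $q$ the second coordinate and $X^Iq=0$. The forms $E_0$ and $E_\alpha=qe_\alpha$ identify each tangent space with the left $\mathbb H$-module $\mathbb H^{n+1}$. Give it the Hermitian form
$$\langle Y,Z\rangle=E_0(Y)\overline{E_0(Z)}+\sum_{\alpha\geq1}\epsilon_\alpha E_\alpha(Y)\overline{E_\alpha(Z)} .$$
By (1) and (8), its real part is $|E_0|^2+|q|^2sg$ and its imaginary part is $\frac12d\Lambda$. The form $\Lambda$ is left $\mathbb H$-linear. Both $\Lambda$ and $\langle\,,\rangle$ are invariant under the $X^I$.

Define invariant functions $x^I=\Lambda(X^I)=q\mu^I\bar q$. Cartan's formula gives
$$dx^I=2\operatorname{Im}\langle\,\cdot\,,X^I\rangle. \tag{11}$$
Since $X^Jx^I=0$, the Gram matrix $\langle X^I,X^J\rangle$ is real, and so equals $|q|^2N^{IJ}$. It is invertible, so the $X^I$ form an $\mathbb H$-basis.

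Write the Gram matrix as $\frac12U^{IJ}$, and define the dual basis $h_I$ by $Y=h_I(Y)X^I$. Equation (11) says that $\operatorname{Im}h_I=U_{IJ}dx^J$. With $\theta_I=\operatorname{Re}h_I$, expansion in this basis gives
$$h_I=\theta_I+U_{IJ}dx^J,\qquad \Lambda=h_Ix^I,\qquad \langle Y,Z\rangle=\tfrac12U^{IJ}h_I(Y)\overline{h_J(Z)}. \tag{12}$$
In particular, $(\theta_I,dx^I_a)$ is an invariant real coframe, and $\theta_I(X^J)=\delta_I^J$.

**Step 2. Restrict to a section.** The kernel of $dx$ is the real span of the $X^I$, on which $dq=0$. Thus $q\mapsto(q\mu^I\bar q)_I$ is an immersion at each point of $M$. The $\mu^I$ cannot all be multiples of one unit vector $v$, since this map would then be constant on the circle $e^{tv}$.

Renumber so that $\mu^0\times\mu^1\neq0$. Rotate the frame invariantly so that $\xi=(\mu^I/|\mu^0|)_I$ takes values in $S$, and apply Step 1 in this frame. Then
$$x=u\xi\bar u,\qquad u=|\mu^0|^{1/2}q .$$
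Since $x$ is a submersion, so is the invariant map $\xi:M\to S$. Hence $M$ has coordinates $(\psi,\xi)$ with $X^I=\partial/\partial\psi_I$.

The invariant quantities $N$ and $|\mu^0|$ depend only on $\xi$. Therefore $U=(2|q|^2N)^{-1}$ and $|q|^2$ are functions of $x$, of weights $-1$ and $1$. The real part of $\Lambda=h_Ix^I$ reads $d|q|^2=2U_{IJ}\,x^I\cdot dx^J$. By (2), $|q|^2=V$.

On the section $u=1$ we have $x=\xi$ and $q=\sqrt V$. Invariance gives $\theta_K=d\psi_K+C_K$, with $C_K$ a form on an open set of $S$. The last two equations of (12) restrict to
$$V\omega-\tfrac12dV=h_Ix^I,\qquad V\Big(sg+\Big|\omega-\frac{dV}{2V}\Big|^2\Big)=\tfrac12U^{IJ}h_I\bar h_J. \tag{13}$$
The imaginary part of the first equation is (4). By (10), the second is (5).

**Step 3. The field equations.** On $M\times\mathbb H^\times$, equation (12) gives $d\Lambda=\frac12U^{IJ}h_I\wedge\bar h_J$. By (9) and (10), the equation $d^2\Lambda=0$ says
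$$dx^K_a\wedge d\theta_K+dU_{IJ}\wedge dx^I_b\wedge dx^J_c=0$$
for each cyclic $(a,b,c)$. By Cartan's formula the $X^I$ annihilate $d\theta_K$, so $d\theta_K$ involves only the $dx$'s.

Sort the terms by the lower indices of their factors. The terms of type $dx_b\,dx_b\,dx_c$ give $\partial_{Kb}U_{IJ}=\partial_{Ib}U_{KJ}$, which is (H).

The terms with exactly one factor $dx_a$ show that the part of $d\theta_K$ containing no $dx_a$ is $-\partial_{Ka}U_{IJ}\,dx^I_b\wedge dx^J_c$. Every monomial of degree two omits some lower index, so $d\theta_K=F_K$. Restriction to $u=1$ gives (B). ∎

### The converse: part (b)

Changing the signs of $U$, $C$ and $\psi$ preserves (H), (B), (4) and (5), so assume $V>0$. On $M=\mathbb R^{n+1}\times D$, put
$$h_I=\theta_I+U_{IJ}dx^J,\qquad\lambda=h_Ix^I .$$
By (4), (5) and (6), both equations (13) hold.

**Step 1. The curvature.** The field equations combine into
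$$dh_K=\tfrac12\,(dx^I\wedge dx^J)\,\nabla_KU_{IJ}. \tag{14}$$
Indeed, by (9) the real part of the right side is $F_K$. By symmetry in $I,J$ and then (H), its $\mathbf i_a$-component is
$$\partial_{Kc}U_{IJ}\,dx^I_c\wedge dx^J_a-\partial_{Kb}U_{IJ}\,dx^I_a\wedge dx^J_b=(\nabla_KU_{IJ}\cdot dx^I)\wedge dx^J_a=dU_{KJ}\wedge dx^J_a .$$

Multiply (14) on the right by $x^K$. By (2), we get $(dh_K)x^K=\frac12U_{IJ}\,dx^I\wedge dx^J$. Hence, by (10),
$$d\lambda=(dh_K)x^K-h_K\wedge dx^K=\tfrac12U^{IJ}h_I\wedge\bar h_J .$$
Equation (8) with $q=\sqrt V$, together with (13), now gives
$$VR=\tfrac12U^{IJ}h_I\wedge\bar h_J-\frac{\lambda\wedge\bar\lambda}V,\qquad Vsg=\tfrac12U^{IJ}h_I\bar h_J-\frac{|\lambda|^2}V. \tag{15}$$

**Step 2. The coframe.** Give $\mathbb H^{n+1}$ the Hermitian form $\langle y,z\rangle=\frac12U^{IJ}y_I\bar z_J$, and put $\nu_I=-2U_{IJ}x^J$. Then
$$\langle y,\nu\rangle=y_Ix^I,\qquad\langle\nu,\nu\rangle=V .$$
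So $\nu^\perp$ is nondegenerate, and the orthogonal projection $\pi$ onto it satisfies
$$\langle\pi h(Y),\pi h(Z)\rangle=\langle h(Y),h(Z)\rangle-\lambda(Y)\overline{\lambda(Z)}/V. \tag{16}$$

The map $\pi h:T_pM\to\nu^\perp$ is injective. To see this, suppose $h(Y)=-v\nu$ with $v\in\mathbb H$. Taking imaginary parts gives $dx(Y)=vx+x\bar v$. This vector is tangent both to $S$ and to the $\mathbb H^\times$-orbit of $x$. Since $(u,x)\mapsto ux\bar u$ is a local diffeomorphism, $v=0$. Thus $h(Y)=0$, and so $Y=0$.

Both spaces have real dimension $4n$, so $\pi h$ is an isomorphism. Let $e_\alpha$ be the components of $V^{-1/2}\pi h$ in a local orthonormal basis of $\nu^\perp$, with signs $\epsilon_\alpha$. They form a coframe, and by (16) the equations (15) are exactly (1).

Finally, (4) and (5) do not depend on $\psi$, and they give $N^{IJ}=U^{IJ}/2V$. So every point is regular. ∎

## 4. The equations in the coordinates of [I1]

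This section only translates the result. Call $\partial_{Ia}$ *tangential* if $I\ge2$, or if $I=1$ and $a\ne1$. In the lists below, an equation is imposed on $D$ whenever all derivatives occurring in it are tangential. Terms multiplied by a coordinate that vanishes identically on $S$ are omitted.

**The Bogomol'nyi equation.** By (H),
$$F_K=\tfrac12\sum_{\rm cyc}(\partial_{Ia}U_{KJ}+\partial_{Ja}U_{KI})\,dx^I_c\wedge dx^J_b .$$
On $D$ we have $dx^0=0$ and $dx^1_1=0$. The only transverse derivative left is $\partial_{11}$, and substituting (3) for it gives the formula for $F_K$ in [I1].

**The Higgs field in terms of $V$.** For $I,J\ge2$, the formula $U_{IJ}=\frac14\Delta_{IJ}V$ is tangential. The $j$- and $k$-components of $\nabla_KV=2U_{KJ}x^J$ give $U_{K1}$ and $U_{K0}$, taking first $K\ge2$, then $K=1$, then $K=0$. These are the formulas of [I1], where $\nabla_KV$ is called $\vec B_K$.

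**The Higgs equations.** The system in [I1] is
$$\partial_{Ia}U_{KJ}=\partial_{Ja}U_{KI}, \tag{H1}$$
$$\partial_{Ia}(U_{KJ}x^J_b)=\partial_{Ib}(U_{KJ}x^J_a), \tag{H2}$$
$$x^J_1\partial_{J1}U_{KI}+\partial_{I2}(U_{KJ}x^J_2)+\partial_{I3}(U_{KJ}x^J_3)=U_{KI}. \tag{H3}$$
*It is equivalent to (H).*

Fix $K$ and put $A_{IJ}=\nabla_IU_{KJ}-\nabla_JU_{KI}$. By equivariance, (H) holds if and only if $A=0$ on $D$ for every $K$. By (2):

- (H2) is the vanishing of a component of $A_{IJ}\times x^J$;
- (H3) reads $x^J_2A^2_{IJ}+x^J_3A^3_{IJ}=0$;
- $A_{IJ}\cdot(x^I\times x^J)=0$ holds identically.

So (H) implies the list. Conversely, (H1) gives $A_{IJ}=0$ for $I,J\ge2$, and $A_{I1}\in\mathbb Ri$ for $I\ge1$.

For $I\ge2$, (H2) becomes $A_{I0}\times k+A_{I1}\times x^1=0$. Its $k$-component gives $A_{I1}=0$. Hence $A_{I0}\in\mathbb Rk$, and (H3) gives $A_{I0}=0$.

For $I=1$, (H2) and (H3) give $A^2_{10}=A^3_{10}=0$. The identity in the third item then gives $A^1_{10}=0$. ∎

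**The potential equations.** Put $W_{bc}=x^J_c\partial_{Jb}V+\delta_{bc}V$. By (2), $W$ is symmetric with trace $4V$. It is therefore determined by its entries with $c\le\min(b,2)$, which on $D$ involve only tangential derivatives. The system in [I1] is
$$\partial_{Ia}\partial_{Jb}V=\partial_{Ja}\partial_{Ib}V, \tag{P1}$$
$$\partial_{Ia}W_{bc}=\partial_{Ib}W_{ac}. \tag{P2}$$
*It is equivalent to (P), even if (P2) is imposed only for $c=3$ and for $(a,b,c)=(1,2,2)$.*

Put $T_{IJ}=\nabla_I\times\nabla_JV=-T_{JI}$, so that (P) says $T=0$. For cyclic $(m,a,b)$, the product rule and the real part of (7) give, respectively,
$$\partial_{Ia}W_{bc}-\partial_{Ib}W_{ac}=x^J_c\,T^m_{IJ},\qquad x^J\cdot T_{IJ}=0 .$$
So (P) implies the list. Conversely, (P1) gives $T_{IJ}=0$ and $T^1_{I1}=0$ for $I,J\ge2$.

For $I\ge2$, the stated cases of (P2) give $T_{I0}=-x^1_3T_{I1}$ and $T^3_{I1}=0$. Then $x^J\cdot T_{IJ}=0$ gives $T^2_{I1}=0$. Thus $T_{I1}=T_{I0}=0$.

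For $I=1$ and $c=3$, (P2) gives $T^1_{10}=0$. Finally, $x^J\cdot T_{IJ}=0$ for $I=0,1$ makes $T_{10}$ orthogonal to $x^1$ and $x^0$. Hence $T_{10}=0$. ∎

For $n=1$, write $x^1=\rho j+\eta k$. Then $F_K|_D=0$, and the potential equations reduce to $\rho(V_{\rho\rho}+V_{\eta\eta})=V_\rho$. This is the equation of [CP] for the function $V/\sqrt\rho$.

## 5. Two complements

Neither is needed for the proof above.

### Regularity cannot be dropped

Take hyperbolic space $g=(dt^2+|dy|^2)/t^2$, with $t>0$ and $y\in\operatorname{Im}\mathbb H$. It satisfies (1) with
$$s=-\tfrac14,\qquad\epsilon_1=-1,\qquad e_1=\frac{dt+dy}{2t},\qquad\omega=-\frac{dy}{2t}.$$
The translations $\partial/\partial y_1$ and $\partial/\partial y_2$ generate a free $T^2$-action on a quotient by $\mathbb Z^2$, and $N\equiv0$. The isometry $y\mapsto-y$ shows that the same holds for the other orientation. By part (b), this action is nowhere of the form (4)–(5).

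### Which potentials occur

**Proposition.** *Let $V$ have weight $1$ and satisfy (P), and put $U_{IJ}=\frac14\Delta_{IJ}V$. Then (B) is locally solvable if and only if*
$$\Delta_{IJ}\Delta_{KL}V=0\quad\text{for all }I,J,K,L. \tag{17}$$
*This is automatic for $n\le2$, but not for any $n\ge3$.*

*Proof.* By (H), $\partial_{Ka}\partial_{Lb}U_{IJ}$ is symmetric in all four capital indices. Put $\Pi_{IJKL}=\Delta_{KL}U_{IJ}$. It follows that
$$dF_K=-\Pi_{IJKL}\,dx^L_1\wedge dx^I_2\wedge dx^J_3,\qquad \nabla_L\nabla_KU_{IJ}=-\Pi_{IJKL}.$$
Equation (7) with $w=-1$ gives $\Pi_{IJKL}x^K=0$.

A vector tangent to an $\mathbb H^\times$-orbit is obtained by applying one $3\times3$ matrix to all the $x^I$, so it annihilates $dF_K$. Hence $F_K|_D$ is closed for all $K$ exactly when $\Pi=0$. The Poincaré lemma gives the first assertion.

For $n\le2$, the $x^K$ are linearly independent on a dense set, so $\Pi_{IJKL}x^K=0$ forces $\Pi=0$.

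For $n\ge3$ we use an integral of the kind studied by John [J]. Let $\phi(z)=|z|$ on $\mathbb R^{n+1}$. Where the $x^I$ span $\mathbb R^3$, put
$$V(x)=\frac1{4\pi}\int_{S^2}\phi(x^0\cdot t,\dots,x^n\cdot t)\,dA(t).$$
This function is smooth, positive and of weight $1$. It satisfies (P), because
$$\partial_{Ia}\partial_{Jb}V=\frac1{4\pi}\int_{S^2}\phi_{IJ}\,t_at_b\,dA .$$
At $x=(k,j,i,y,0,\dots,0)\in S$,
$$4U_{33}=\int_0^1(1+|y|^2\tau^2)^{-3/2}\,d\tau=(1+|y|^2)^{-1/2}.$$
Thus $\Pi_{3333}=-\frac34$ at $y=0$. ∎

The regular geometries therefore arise from exactly those functions $V$ of weight $1$ that satisfy the linear equations (P) and (17), with $V\det(\Delta_{IJ}V)\neq0$. The function $V$ determines the metric, since $C_K$ is locally unique up to an exact form, which is absorbed into $\psi_K$.

In [dWS2, equations (1)–(3)], condition (17) is stated to follow from the second-order equations. This holds in the dimensions four and eight worked out in [dWS1, dWS2], but fails from dimension twelve on. The theorem of [I1] is unaffected, because it imposes (B) separately.
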